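# Which permutations act triangularly on the Kazhdan–Lusztig basis of a Specht module?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gossow and Yacobi proved that separable permutations act on the Kazhdan–Lusztig basis of every Specht module by bijections up to lower-order terms. They asked for all permutations with this property. We determine them for all but finitely many Specht modules. For a non-rectangular shape they are exactly the separable permutations. For a rectangle they are exactly the separable permutations multiplied on both sides by powers of the long cycle.

## 1. Results

Let $S^\lambda$ be the real Specht module of shape $\lambda\vdash n$, with Kazhdan–Lusztig (KL) basis $\{C_T\}$. Let $\mathrm{Tri}(\lambda)$ be the set of $w\in S_n$ whose matrix in this basis becomes triangular after its rows and columns are permuted independently.

Equivalently, for some ordering of the basis, the factor $Q$ in the QR decomposition of $w$ is a signed permutation matrix [GY1]. In the language of [GY2], $w$ acts *by a bijection up to lower-order terms*.

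Let $c=(1,2,\dots,n)$. Let $\mathrm{Sep}_n$ be the set of separable permutations, that is, those avoiding 2413 and 3142.

**Previous results.** The longest element acts by a signed permutation matrix (Berenstein–Zelevinsky [BZ], Stembridge [St]). So does $c$ when $\lambda$ is a rectangle (Rhoades [Rh]). Gossow and Yacobi [GY1] proved that $c\in\mathrm{Tri}(\lambda)$ for every $\lambda$, and announced that
$$\mathrm{Sep}_n\subseteq \mathrm{Tri}(\lambda).\tag{1}$$
They proved (1), with analogues in other types, in [GY2, Theorem 1.4]. There they ask for a description of $\mathrm{Tri}(\lambda)$ (Question 1.3). They also conjecture that (1) is best possible, in a sense that would characterise separable permutations. In this converse direction I know only of small computed examples, such as $2413\notin\mathrm{Tri}((3,1))$ in [GY1].

**New results.**

**Theorem A.** *Let $n\ge 22500$ and $\lambda\vdash n$, with $\lambda\neq(n),(1^n)$. Then*
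$$\mathrm{Tri}(\lambda)=\begin{cases}\mathrm{Sep}_n&\text{if $\lambda$ is not a rectangle},\\ \langle c\rangle\,\mathrm{Sep}_n\,\langle c\rangle&\text{if $\lambda$ is a rectangle}.\end{cases}$$

**Theorem B.** *The same formula holds, with no restriction on $n$, in the following cases:*

1. *$\lambda$ or its transpose $\lambda'$ has three columns of lengths $2,1,1$, or two columns of lengths $3,1$;*
2. *$\lambda$ is a hook other than $(n)$ and $(1^n)$;*
3. *$\lambda$ is a rectangle with both sides at least $2$ and one side at least $75$.*

In particular, for every $n$, a permutation lies in all the sets $\mathrm{Tri}(\lambda)$ if and only if it is separable. Theorem A is much stronger than this characterisation, since it treats each module separately. I do not settle the finitely many shapes outside Theorems A and B, and the constants are not optimised.

The proof replaces triangularity by a weaker sign condition. This condition passes to smaller Specht modules along any injection that is positive in KL bases, and this lets us reduce to obstructions on four letters.

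## 2. Background

Put $C_x=\sum_y(-1)^{\ell(x)-\ell(y)}P_{y,x}(1)\,y\in\mathbb R S_n$. We use the following known facts.

**(F1)** [KL; BB, Ch. 6] Every left cell of Robinson–Schensted shape $\lambda$ affords $S^\lambda$ with the same basis $\{C_T\}$. If $j$ lies in the descent set $D(T)$, then $s_jC_T=-C_T$. Otherwise
$$s_jC_T=C_T+\sum_{R:\,j\in D(R)}\mu(T,R)C_R,\qquad \mu(T,R)\ge0.$$
Hence $1+s_j$ has a nonnegative matrix, and the $(-1)$-eigenspace of $s_j$ is spanned by the $C_T$ with $j\in D(T)$.

**(F2)** [KL, §3] There is an isomorphism $(S^\lambda)^*\otimes\mathrm{sgn}\cong S^{\lambda'}$ taking the dual KL basis to the KL basis, up to signs. Hence $\mathrm{Tri}(\lambda)=\mathrm{Tri}(\lambda')$.

**(F3)** [BZ; St] The longest element permutes the KL basis, up to one global sign.

**(F4)** [GY1, Theorem 1.2 and its proof] Filter $S^\lambda$ by the row of $T$ containing $n$. The subquotients, with the images of the $C_T$, are Specht modules for $S_{n-1}$ with their KL bases. The identification deletes $n$ from $T$.

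**(F5)** If $u$ lies in a standard parabolic subgroup $W_J$, and $d$ is shortest in $dW_J$, then $dC_u$ is a nonnegative combination of the $C_x$.

Fact (F5) is a standard consequence of the KL conjecture, proved in [BeB; BK]. Identify $y$ with the class of the Verma module of highest weight $-y\rho-\rho$. Then the $C_x$ are the classes of the simple modules. If $d$ is shortest in $W_Jd$, the same theorem for the Levi subalgebra shows that $C_ud$ is the class of a module parabolically induced from a simple one. So it is a nonnegative combination of the $C_x$. Now apply $y\mapsto y^{-1}$.

**Notation.** Write $\langle p,q,\dots\rangle$ for the partition with *column* lengths $p,q,\dots$.

Let $X$ be a set of $n$ letters, and put $[a_1\cdots a_p]=\det(x_{i,a_j})_{1\le i,j\le p}$. Let $t$ be a partition of $X$ into sets, called columns, whose sizes are the column lengths of $\lambda$. Given a linear order $<$ on $X$, the *polytabloid* $e_t^<$ is the product of the minors $[A]$ over the columns $A$ of $t$, each written increasingly.

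These polynomials span a copy $S^\lambda(X)$ of the Specht module, which does not depend on the order. The order identifies $X$ with $\{1,\dots,n\}$. It therefore gives a KL basis $\mathbb B_<$ of $S^\lambda(X)$, up to a common scalar that we fix in Lemma 1. Let $\Gamma_<$ be the cone of nonnegative combinations of $\mathbb B_<$. Subsets always carry the induced order.

## 3. Positive maps

Lemmas 1 and 2 are forms of familiar multiplicative properties of dual canonical bases. We prove the versions we need.

**Lemma 1.** *The bases can be normalised so that the following hold.*

*(a) Every $e_t^<$ lies in $\Gamma_<$.*

*(b) Let $\mu$ consist of some of the columns of $\lambda$, and let $I\subseteq X$ have size $|\mu|$. Let $t$ partition $X\setminus I$ into columns of the remaining lengths. Then multiplication by $e^<_t$ is an injection $S^\mu(I)\to S^\lambda(X)$ taking $\Gamma_<$ into $\Gamma_<$.*

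*Proof.* Let $\alpha$ be an ordering of the column lengths, and $w_\alpha$ the longest element of the Young subgroup $S_\alpha$. Let $e_\alpha$ be the polytabloid whose columns are consecutive intervals of sizes $\alpha$.

The left ideal $\mathbb RS_nC_{w_\alpha}\cong\mathrm{Ind}_{S_\alpha}^{S_n}\mathrm{sgn}$ is spanned by the $C_x$ with $x$ longest in $xS_\alpha$. It contains $S^\lambda$ exactly once, and the cell module of $w_\alpha$ is its quotient of that type. So the map
$$\pi_\alpha:\ gC_{w_\alpha}\mapsto ge_\alpha$$
kills the $C_x$ outside this cell. It sends those inside the cell to $\kappa_\alpha$ times the KL basis, for a single scalar $\kappa_\alpha\ne0$. Normalise by $\kappa_{\lambda'}=1$.

Every $e_t^<$ equals $\pi_{\lambda'}(dC_{w_{\lambda'}})$ for a shortest coset representative $d$. So (F5) gives (a). Applying (a) to $e_\alpha$ shows that every $\kappa_\alpha$ is positive.

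For (b), take $\alpha=(\mu',\beta)$, where $\beta$ lists the remaining lengths. The product of $e_t^<$ with a KL basis vector of $S^\mu(I)$ has the form
$$\pi_\alpha(dC_xC_{w_\beta})=\pi_\alpha(dC_{xw_\beta}),$$
where $x\in S_{|I|}$ and $d$ is shortest in $d(S_{|I|}\times S_\beta)$. Apply (F5) again. ∎

**Hooks** (cf. [Fu]). Let $E(X)\subset\mathbb R^X$ be the sum-zero subspace, with simple roots $\alpha_1,\dots,\alpha_{n-1}$ for $<$. The module of shape $\langle p,1,\dots,1\rangle$ is $\Lambda^{p-1}E(X)$. The polytabloid with long column $a_1<\dots<a_p$ is $(a_1-a_2)\wedge\dots\wedge(a_{p-1}-a_p)$.

Up to positive scalars, the KL basis consists of the increasing wedges $\bigwedge_{i\in D}\alpha_i$. Indeed, such a wedge is negated by $s_i$ for all $i\in D$. By (F1) it is proportional to the unique $C_T$ with $D(T)=D$, and Lemma 1(a) fixes the sign.

For shape $\langle p,1\rangle$ on the letters $1,\dots,p+1$, put $b_i=\bigwedge_{j\ne i}\alpha_j$ for $1\le i\le p$. The polytabloid with singleton column $\{z\}$ is then
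$$b_{z-1}+b_z,\qquad\text{where } b_0=b_{p+1}=0.\tag{2}$$

**Lemma 2.** *Let $r=\lambda'_1\geq2$, let $\mu$ be $\lambda$ without its first column, and let $Z$ be an interval of $r$ letters. Let $V_Z\subseteq S^\lambda(X)$ be the subspace on which $S_Z$ acts by the sign. Then multiplication by $[Z]$ is an isomorphism $S^\mu(X\setminus Z)\to V_Z$ taking KL basis vectors to multiples of KL basis vectors.*

*Proof.* Suppose first that $Z$ is the final interval. By (F1), $V_Z$ is spanned by the $C_T$ in which the letters of $Z$ end the $r$ rows, in order from top to bottom. By $r$ applications of (F4), this based $S_{n-r}$-module is $S^\mu$ with its KL basis. Schur's lemma gives the claim.

Now suppose the claim holds for $Z$, and let $Z'$ be $Z$ shifted one step to the left. Put $J=Z\cup Z'$. Let $\sigma_1,\dots,\sigma_r$ be the simple reflections of $S_J$, and $w_J$ its longest element. Let $Y_i$ be the subspace negated by all $\sigma_j$ with $j\neq i$, so that $Y_1=V_Z$ and $Y_r=V_{Z'}$.

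No tableau of shape $\lambda$ has $r$ consecutive descents. Hence the $Y_i$ are spanned by disjoint sets of basis vectors, and the sign representation of $S_J$ does not occur.

A nonzero $v_1\in Y_1$ therefore generates a copy of $S^{\langle r,1\rangle}$ under $S_J$. This copy has a KL basis $v_1,\dots,v_r$, with $v_i\in Y_i$ and
$$(1+\sigma_i)v_i=v_{i-1}+2v_i+v_{i+1}\qquad(v_0=v_{r+1}=0).$$
So $v_{i\pm1}$ is obtained from $v_i$ by applying a block of the nonnegative matrix of $1+\sigma_i$. Thus the isomorphism $Y_1\to Y_r$, $v_1\mapsto v_r=\pm w_Jv_1$, and its inverse both have nonnegative matrices. Such matrices are monomial.

Finally, $w_J$ sends $[Z]$ to $\pm[Z']$, and maps $X\setminus Z$ increasingly onto $X\setminus Z'$. So the claim holds for $Z'$. ∎

**Two equal columns.** Every noncrossing perfect matching is built by repeatedly inserting adjacent pairs. So Lemma 2 and a dimension count recover the known KL basis of $S^{(r,r)}$: up to scalars, it consists of the polytabloids $e_M$ of the noncrossing perfect matchings $M$. By (F2), these matchings also index the KL basis $\{b_M\}$ of $S^{\langle r,r\rangle}$. For disjoint $r$-sets $A,A'$ we have
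$$[A][A']=\sum_M a_Mb_M,\qquad a_M\geq0,\qquad a_M>0\iff\text{every pair of $M$ joins $A$ to $A'$}.\tag{3}$$

Indeed, (F2) takes $[A][A']$ to an $S_A\times S_{A'}$-invariant functional on $S^{(r,r)}$. Up to a scalar there is only one, namely evaluation at the vectors $(1,0)^T$ on $A$ and $(0,1)^T$ on $A'$. This gives the support in (3), and Lemma 1 gives the signs. Formula (3) is a version of the Temperley–Lieb immanant expansion of Rhoades and Skandera [RS].

**Lemma 3.** *Let $\lambda$ have $k\in\{2,3\}$ columns, let $\mu$ be $\lambda$ without its first row, and let $Z\subseteq X$ have size $k$. There is an injective linear map $L:S^\mu(X\setminus Z)\to S^\lambda(X)$ such that, for every order $<$ in which $Z$ is an interval, $L$ or $-L$ takes $\Gamma_<$ into $\Gamma_<$.*

*Proof.* Define $R:S^\lambda(X)\to S^\mu(X\setminus Z)$ by substituting the vector $(1,0,\dots,0)^T$ for each letter of $Z$ and then lowering row indices by one. It is surjective, $S_Z$-invariant and $S_{X\setminus Z}$-equivariant.

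Let $Z$ be a $<$-interval preceded by $h$ letters. If each column of $t$ contains one letter of $Z$, then $Re_t^<=(-1)^he^<_{t\setminus Z}$. Otherwise $Re_t^<=0$.

By (F2), Lemma 2 for $\lambda'$, and Schur's lemma, the transpose of $R$ is a nonzero multiple of multiplication by $[Z]$. This has two consequences.

First, the image of the transpose consists of all $S_Z$-invariant functionals. So $R$ has the same kernel as $\Sigma=\sum_{g\in S_Z}g$. Thus $\Sigma=LR$ for an injective map $L$, which is independent of the order.

Second, the KL basis vectors $b$ of $S^\mu$ correspond to distinct KL basis vectors $\tilde b$ of $S^\lambda$ with $R\tilde b=\gamma_bb\ne0$, and $R$ kills all other basis vectors. Apply $R$ to a polytabloid in whose expansion $\tilde b$ occurs. Lemma 1(a) then gives $(-1)^h\gamma_b>0$.

Since $Lb=\gamma_b^{-1}\Sigma\tilde b$, it remains to show that $\Sigma$ has a nonnegative matrix. For $k=2$ this is (F1). For $k=3$, let $s,s'$ be the simple reflections of $S_Z$. If either negates $C_T$, then $\Sigma C_T=0$. Otherwise
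$$\Sigma C_T=(1+s)\big((1+s')(1+s)C_T-C_T\big),$$
which lies in $\Gamma_<$ by (F1). ∎

## 4. Coherent pairs of orders

From now on $X$ carries two linear orders, $<$ and $\prec$. A permutation $w$ gives such a pair on $\{1,\dots,n\}$: the usual order, and $w(1)\prec\dots\prec w(n)$. Since $w\mathbb B_<=\mathbb B_\prec$, we have $w\in\mathrm{Tri}(\lambda)$ exactly when some complete flag consists of coordinate subspaces for both bases.

Call $X$ **$\lambda$-coherent** if $S^\lambda(X)$ has a complete flag $(F_i)$ with the following property. For every $i$, each of $\Gamma_<\cap F_i$ and $\Gamma_\prec\cap F_i$ maps into a closed half-line of $F_i/F_{i-1}$. The two half-lines may differ.

Triangularity implies coherence. Coherence is unchanged by exchanging the two orders. By (F3), it is also unchanged by reversing either order.

Given such a flag, the *level* of a vector $v$ is $\nu(v)=\min\{i:v\in F_i\}$. Write $\nu(t)=\nu(e_t^<)$. Let $\mathrm{inv}(t)$ count the pairs of letters in the same column of $t$ on which the two orders disagree. A *common interval* is a set that is an interval for both orders.

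**Lemma 4.** *For such a flag the following hold.*

*(a) If $u,v$ both lie in $\Gamma_<$, or both lie in $\Gamma_\prec$, then $\nu(u+v)=\max(\nu(u),\nu(v))$.*

*(b) If $\nu(t)=\nu(t')$, then $\mathrm{inv}(t)\equiv\mathrm{inv}(t')\pmod 2$.*

*(c) Let $\{u\}$ and $A$ be columns of $t$, with $|A|\ge2$. Suppose that, in one of the orders, $u$ is first or last in $A\cup\{u\}$, with neighbour $v$. Then exchanging $u$ and $v$ does not lower the level.*

*Proof.* Part (a) follows from the definition. So does (b), because $e_t^<\in\Gamma_<$ and $(-1)^{\mathrm{inv}(t)}e_t^<=e_t^\prec\in\Gamma_\prec$. In (c), formula (2) and Lemma 1(b) show that the new polytabloid minus the old one lies in the cone of that order. Now apply (a). ∎

**Lemma 5.** *Let $X$ be $\lambda$-coherent.*

*(a) If $\mu$ consists of some columns of $\lambda$, then every subset of size $|\mu|$ is $\mu$-coherent.*

*(b) If $\lambda$ has $k\in\{2,3\}$ columns and $Z$ is a common interval of size $k$, then $X\setminus Z$ is coherent for $\lambda$ without its first row.*

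*Proof.* Pull the flag back along the injection of Lemma 1(b) or Lemma 3, and delete repeated subspaces. For each order, the injection preserves the cone up to a global sign. ∎

A *pattern* is a set of four letters on which the two orders form 2413 or 3142. Its inverted pairs form a path on four vertices, and so do its non-inverted pairs. An *inflated pattern* is a set that is the disjoint union of four nonempty common intervals of that set, its *parts*, whose representatives form a pattern.

**Lemma 6.** *Let $Y$ be an inflated pattern with $N$ letters.*

*(a) If all parts have odd size, then $Y$ is coherent for neither $\langle N-2,1,1\rangle$ nor $\langle N-1,1\rangle$.*

*(b) If the parts have sizes $1,1,1,2h-2$, with $h$ even, then $Y$ is not $\langle h,h,1\rangle$-coherent.*

*Proof.* (a) First let $N=4$. By symmetry we may take $1<2<3<4$ and $2\prec4\prec1\prec3$. The inverted pairs are $12$, $14$ and $34$.

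For $\langle2,1,1\rangle$ the polytabloids are the roots. The inverted roots span the module, and so do the others. Both sets therefore contain a root of top level, contradicting Lemma 4(b).

For $\langle3,1\rangle$, let $t_z$ have singleton column $\{z\}$. Lemma 4(c), used in the two orders alternately, gives
$$\nu(t_1)\le\nu(t_2)\le\nu(t_4)\le\nu(t_3)\le\nu(t_1).$$
But $\mathrm{inv}(t_1)=1$ and $\mathrm{inv}(t_2)=2$, again contradicting Lemma 4(b).

For general $N$, let $Y_1,\dots,Y_4$ be the parts, and let $\omega_i$ span the top exterior power of $E(Y_i)$. The quotient $E(Y)/\bigoplus_i E(Y_i)$ is $E(K)$, where $K$ is the underlying pattern. For $j=1,2$ define an injection
$$\Lambda^jE(K)\to\Lambda^{j+N-4}E(Y),\qquad u\mapsto\omega_1\wedge\dots\wedge\omega_4\wedge\tilde u,$$
where $\tilde u$ is any lift of $u$. Each $\omega_i$ has even degree. So in either order this map takes increasing wedges of simple roots to increasing wedges, up to one global scalar. Coherence would therefore pull back to $K$, which we have excluded.

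(b) After reversing or exchanging the orders, we may assume
$$x<P<y<z,\qquad P\prec z\prec x\prec y,$$
where $P$ is the large part. Split $P$ into halves $A,A'$, and start from the columns $A\cup\{x\}$, $A'\cup\{z\}$, $\{y\}$.

Exchange $y$ with $x$, then $x$ with $z$, then $z$ with $y$. Lemma 4(c) applies to these steps, in the orders $\prec,\prec,<$ respectively. Performing the three steps twice returns to the start, so all levels encountered are equal. However, the first step changes $\mathrm{inv}$ by the odd number $h-1$. This contradicts Lemma 4(b). ∎

**Proof of Theorem B(1) and B(2).** By (1), we need only show that each $w\in\mathrm{Tri}(\lambda)$ is separable. In case (1), fact (F2) and Lemmas 5(a) and 6(a) show that $w$ contains no pattern.

In case (2), we may assume $n\geq4$. Write $S^\lambda=\Lambda^jE$ with $1\le j<\dim E$. Consider the two subalgebras of $\mathfrak{gl}(E\otimes\mathbb C)$ that are diagonal in the simple roots of the two orders. Both preserve the common coordinate flag of $\Lambda^jE$.

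The representation of $\mathfrak{gl}(E\otimes\mathbb C)$ on this exterior power is faithful, so the two subalgebras generate a solvable Lie algebra. By Lie's theorem they preserve a common complete flag of $E\otimes\mathbb C$. This flag is coordinate for both root bases. Hence $w\in\mathrm{Tri}((n-1,1))$, and case (1) applies. ∎

## 5. Three equal columns

A pair of orders is *separable* if it contains no pattern. Equivalently, there is a rooted binary tree with leaf set $X$ in which the leaves below each vertex form a common interval. This is the usual description by direct and skew sums.

Call the pair *cyclically separable* if it becomes separable after each order is suitably rotated. For a permutation, this means $w\in\langle c\rangle\mathrm{Sep}_n\langle c\rangle$. Forgetting the root, and then re-rooting at a leaf, shows that the following are equivalent:

* the pair is cyclically separable;
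* there is an unrooted trivalent tree with leaf set $X$, each edge of which splits $X$ into cyclic intervals for both orders;
* for every letter $a$, rotating $a$ to the front of both orders gives a separable pair.

Cyclic separability passes to subsets. If it fails, then it fails on five letters: take a letter $a$ violating the last condition, together with a pattern of the rotated pair.

**Proposition 7.** *Suppose $\lambda\vdash n$ has three columns of length $r\ge2$, and $n\ge75r$. Then every $\lambda$-coherent $X$ is cyclically separable.*

*Proof.* Let $I$ be a set with two orders, of size divisible by three. Consider colourings $\chi:I\to\{1,2,3\}$ with classes of equal size, and define $\mathrm{inv}(\chi)$ using the classes as columns. Call a family $\mathcal S$ of such colourings *good* if:

* **(G1)** $\mathrm{inv}$ has constant parity on $\mathcal S$;
* **(G2)** for every $\chi\in\mathcal S$ and any two colours, there is a perfect matching between the two classes such that exchanging the colours on any set of matched pairs stays in $\mathcal S$;
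* **(G3)** $\mathcal S$ contains the six colourings that have period three along $<$.

Goodness is unchanged by rotating either order. Indeed, one rotation step changes $\mathrm{inv}$ by $|I|/3-1$ modulo 2, and preserves the set of periodic colourings.

*Step 1: every $I\subseteq X$ of size $3r$ carries a good family.*

By Lemma 5(a), $I$ is $\langle r,r,r\rangle$-coherent. Let $\mathcal S$ consist of the colourings whose polytabloids have top level. It is nonempty and stable under permuting the colours. Lemma 4(b) gives (G1).

Let $\chi\in\mathcal S$ have classes $A,A',A''$, and multiply (3) by $[A'']$. By Lemmas 1(b) and 4(a), some $b_M[A'']$ with $a_M>0$ has top level. By the same lemmas, every colouring obtained by exchanging colours on pairs of $M$ has top level. This proves (G2).

For (G3) we use a sorting argument in the spirit of [LPP]. Since $M$ is noncrossing, each of its pairs joins an odd and an even position of $A\cup A'$. So, without leaving $\mathcal S$, we can make any two colours alternate along $<$, starting with either one.

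Let $N_i(x)$ count the letters $\le x$ of colour $i$. Choose $\chi\in\mathcal S$ minimising $\sum_{x,i}N_i(x)^2$. Then $|N_i(x)-N_j(x)|\le1$ always, since otherwise making $i,j$ alternate would lower the sum. So when $I$ is cut into consecutive triples, each triple has all three colours.

Now make the colours $(1,2)$, then $(2,3)$, then $(1,2)$ alternate, each time starting with the smaller one. This sorts every triple and proves (G3).

*Step 2: gluing.*

Suppose $U\sqcup P$ and $U'\sqcup P$ carry good families. Suppose also that $P$ is a final segment of both orders on both sets, and that the two sets induce the same orders on $P$. Treat $U$ and $U'$ as disjoint.

Let $\mathcal G$ consist of the colourings $\chi|_U\sqcup\chi'|_{U'}$, where $\chi,\chi'$ belong to the two families and agree on $P$. By (G3), $\mathcal G$ is nonempty. It has two further properties.

(i) The parity of $\mathrm{inv}(\chi|_U)+\mathrm{inv}(\chi'|_{U'})$ is constant on $\mathcal G$. This holds because $\mathrm{inv}(\chi)=\mathrm{inv}(\chi|_U)+\mathrm{inv}(\chi|_P)$, and likewise for $\chi'$.

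(ii) Given a member of $\mathcal G$ and two colours, the letters with those colours can be paired so that switching the two colours on any set of pairs stays in $\mathcal G$.

To see (ii), superimpose the matchings that (G2) supplies for $\chi$ and $\chi'$. Their union consists of cycles in $P$ and paths with ends in $U\sqcup U'$. Pair the two ends of each path. Switching colours along whole paths is allowed in both families, and preserves agreement on $P$.

*Step 3: the contradiction.*

Suppose a five-letter set $\Pi$ is not cyclically separable. It cuts each cyclic order into five gaps, so the other letters fall into 25 cells. Since $n\geq75r$, some cell contains a set $P$ of $3r-4$ letters. Rotate both orders on $\Pi\cup P$ so that $P$ is final. In these orders $\Pi$ contains a pattern $K$.

At least one of the two $<$-extreme letters of $\Pi$, say $d$, is not the $\prec$-median of $\Pi$. So there is a set $Z$ of three letters of $\Pi$ lying on one side of $d$ in each order. It is a common interval of $Z\cup\{d\}\cup P$, and this set carries a good family by Step 1.

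Rotate $Z$ to the end, and glue along $Z$ with the good family of all six bijective colourings of $Z$. Here $U'=\varnothing$. The result is a good family on $\{d\}\cup P$. Indeed, (i) gives (G1). Property (ii) gives (G2), since the fixed class sizes force each pair to have two different colours. Periodic colourings restrict to periodic colourings, which gives (G3).

Rotate back. Glue this family along $P$ with the good family on $K\cup P$ from Step 1, treating $d$ as a new letter. In every member of the resulting family $\mathcal G$, the set $K$ has two letters of the colour of $d$, and one letter of each other colour.

Let $H$ be the nonempty set of pairs in $K$ that occur as this monochromatic pair. By (i), the pairs in $H$ are all inverted or all non-inverted. So $H$ is contained in the edge set of a path $v_1v_2v_3v_4$.

Let $ab\in H$ and $x\in K\setminus\{a,b\}$. Apply (ii) to a colouring realising $ab$, and to the colours of $a$ and $x$. The letter $x$ is paired with $a$, $b$ or $d$. It is not paired with $d$, since switching would then give $K$ three letters of one colour. Hence
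$$ax\in H\quad\text{or}\quad bx\in H.$$
Taking $x=v_4$ excludes $v_1v_2$ from $H$, and $v_3v_4$ is excluded symmetrically. Taking $x=v_1$ then excludes $v_2v_3$. So $H$ is empty, a contradiction. ∎

For a rectangle, (1) and Rhoades's theorem give
$$\langle c\rangle\mathrm{Sep}_n\langle c\rangle\subseteq\mathrm{Tri}(\lambda).\tag{4}$$
Together with Proposition 7 and (F2), this proves **Theorem B(3)**.

## 6. From cyclic separability to separability

**Lemma 8.** *Suppose $X$ is cyclically separable but not separable. Then it contains an inflated pattern with separable parts and at least $n/2$ letters.*

*Proof.* The first letters $a$ for $<$ and $a'$ for $\prec$ are distinct, since otherwise $X$ would be separable. Take a trivalent tree as in §5. Let $B_1=\{a\}$ and $B_m=\{a'\}$. Let $B_2,\dots,B_{m-1}$ be the leaf sets of the successive branches off the path from $a$ to $a'$. This partition into blocks has three properties:

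* each $B_i$ is a separable common interval;
* each $B_i\cup\dots\cup B_m$ is a $<$-interval;
* each $B_1\cup\dots\cup B_i$ is a $\prec$-interval.

Replace it by a partition with these properties and with $m$ least. Then $m\ge4$, because $X$ is not separable.

For $i<m$, put $\sigma_i=-1$ or $+1$ according as $B_i$ precedes or follows $B_{i+1}\cup\dots\cup B_m$ in $<$. For $i>1$, define $\tau_i$ in the same way, using $\prec$ and $B_1\cup\dots\cup B_{i-1}$.

We have $\sigma_1=-\sigma_2$, since otherwise $B_1$ and $B_2$ could be merged. Similarly $\tau_m=-\tau_{m-1}$. Put $\sigma_m=-\sigma_{m-1}$ and $\tau_1=-\tau_2$. The two orders on the blocks are then given by the two coordinates of the points
$$\big(\sigma_i(m+1-i),\ \tau_i\,i\big).$$

Label each block NE, NW, SE or SW by its quadrant. The first two blocks lie in opposite quadrants, and so do the last two. Write $\mathrm{NE}_{<e}$ for the union of the NE blocks with index less than $e$, and similarly for the other labels and ranges.

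After reversing an order, we may assume that the first two blocks are NE and SW. If all blocks were NE or SW, then $X$ would be a direct sum of two skew sums of separable blocks, hence separable. So there is a first block $B_d$ that is NW or SE, and $3\le d\le m-1$. After reversing both orders if necessary, it is NW.

Let $B_*$ be the southern one of $B_{m-1},B_m$. It lies to the right of all NW blocks. Whenever $3\le e\le m-1$ and $\mathrm{NW}_{\ge e}\ne\varnothing$, the four sets
$$\mathrm{SW}_{<e}\ <\ \mathrm{NW}_{\ge e}\ <\ \mathrm{SE}_{\ge e}\cup B_*\ <\ \mathrm{NE}_{<e}$$
form an inflated pattern $Y_e$, whose parts occur in $\prec$-order 3142. The set $Y_d$ contains everything except possibly NE and SW blocks of index greater than $d$.

If the last two blocks are NW and SE, then $Y_{m-1}$ contains all these remaining blocks. Otherwise they are contained in the inflated pattern
$$B_d\ <\ \mathrm{SW}_{>d}\ <\ \mathrm{NE}_{>d}\ <\ \mathrm{NE}_{<d},$$
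whose parts occur in $\prec$-order 2413. In both cases two inflated patterns cover $X$, so one of them has at least $n/2$ letters.

Finally, let $G$ be a part, and let $u$ be a letter in another part. The set $G\cup\{u\}$ is cyclically separable. Rotating $u$ to the front leaves both orders on $G$ unchanged, so $G$ is separable. ∎

**Proposition 9.** *Let $X$ be $\lambda$-coherent and cyclically separable. Suppose that, for some $p>q$, the columns of $\lambda$ include one of the following:*

*(a) $\langle p,q\rangle$, with $p-q$ even and $n\ge2p+6q+16$;*

*(b) $\langle p,q,q\rangle$, with $p-q$ odd and $n\ge2p+6q+16$;*

*(c) $\langle p,p,q\rangle$, with $p-q$ odd and $n\ge16p+16$.*

*Then $X$ is separable.*

*Proof.* Suppose not, and take the inflated pattern of Lemma 8. Let $k\in\{2,3\}$ be the number of chosen columns.

While at least 17 letters of the inflated pattern remain, some part has at least five. In a binary tree for that part, a minimal subtree with at least three leaves has three or four leaves. These form a common interval. Set aside $k$ letters of this interval, and remove the whole interval from the part. The part stays nonempty and separable.

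Since $n/2\ge4q+9$, we can do this $q-1$ times, setting aside $Z_1,\dots,Z_{q-1}$. At least $n/2-4(q-1)$ letters remain.

Choose an inflated pattern $Y$ among the remaining letters as follows.

* In cases (a) and (b), at least $p-q+12$ letters remain. Choose subsets of odd size of the four parts, with total size the even number $p-q+k\geq4$.
* In case (c), at least $8(p-q)$ letters remain. Choose $2(p-q)$ letters from a largest part, and one letter from each other part.

By Lemma 5(a), the set $Y\cup Z_1\cup\dots\cup Z_{q-1}$ is coherent for the chosen columns. Each $Z_i$ is a common interval of $Y\cup Z_i\cup\dots\cup Z_{q-1}$, so Lemma 5(b) removes the $Z_i$ in turn.

Put $h=p-q+1$. Then $Y$ is coherent for $\langle h,1\rangle$, $\langle h,1,1\rangle$ or $\langle h,h,1\rangle$ in the three respective cases. Each contradicts Lemma 6. ∎

## 7. Proof of Theorem A

Let $n\ge22500=150^2$. By Theorem B we may assume that $\lambda$ is not a hook. By (1) and (4), only the inclusions $\subseteq$ remain. Fix $w\in\mathrm{Tri}(\lambda)$. By (F2) we may transpose $\lambda$ at any point.

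**Claim 1: $w$ is cyclically separable.**

We may assume that Proposition 7 applies to neither $\lambda$ nor $\lambda'$. We first show that
$$\text{no row length or column length greater than 1 occurs three times.}\tag{5}$$

Suppose three rows have length $k\ge2$. Then $k>n/75$, and there are at least $k$ columns of length at least 3. Let $\ell$ of these columns be longer than $n/75$, and let $m$ be the number of the others.

Among the latter, each length occurs at most twice. So $m^2/4\le n(1-\ell/75)$, and therefore
$$m\le2\sqrt n\,(1-\ell/150)\le2\sqrt n-\ell.$$
Hence $n/75<k\le2\sqrt n$, contradicting $n\ge150^2$. The same argument applies to columns, which proves (5).

Let $c_1<c_2<\cdots$ be the distinct column lengths.

Suppose there are at most three of them. After transposing, $\lambda_1\ge150$. By (5), at most six columns are longer than 1, so at least two columns have length 1. The rows $2,\dots,c_2$ all have length $\lambda_2\ge2$, so $c_2\in\{2,3\}$ by (5). Theorem B(1) shows that $w$ is separable.

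Suppose there are at least four. Then $c_1$, $c_2-c_1$ and $c_3-c_2$ are multiplicities of row lengths greater than 1, so each is 1 or 2. It follows that $\lambda$ has columns $\langle q+2,q\rangle$ for some $q\le3$.

Assume that $w$ contains a pattern $K$. Enlarge $K$ a total of $q-1$ times, each time by a pair that is a common interval of the enlarged set. This is possible because a set of at most six letters divides the others into at most 49 cells. Lemma 5 then makes $K$ coherent for $\langle3,1\rangle$, contradicting Lemma 6(a). So $w$ is again separable. This proves Claim 1, and with it the theorem for rectangles.

**Claim 2: if $\lambda$ is not a rectangle, then $w$ is separable.**

Transpose so that $k=\lambda_1\ge\lambda_1'$. Then $k\ge150$. Let $q<p$ be the two smallest distinct column lengths. We have $q\le n/150$ and $p\le k$.

Suppose $q$ occurs at least twice. If $q\ge2$, then $n\ge p+2(k-1)$. If $q=1$, then $n\ge2p+(k-2)$, because $\lambda$ is not a hook. In both cases $p\le(n+2)/3$, and so $2p+6q+16\le n$. Thus Proposition 9(a) or 9(b) applies.

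Suppose $q$ occurs once. The three shortest columns have lengths $q<p\le\tilde p\le n/148$. If two different lengths among them have the same parity, Proposition 9(a) applies. Otherwise $\tilde p=p$ and $p-q$ is odd, so Proposition 9(c) applies.

In every case $w$ is separable. ∎
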